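\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\boldsymbol{\mathcal{R}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Lens}{\mathbf{\Lambda}}
\newcommand{\tp}{^{\intercal}}

\begin{document}

\title{Ray bundle transfer under the null energy condition:\\ Which symplectic matrices occur}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin light bundle in general relativity is propagated by a symplectic $4\times4$ ABCD matrix, and distance reciprocity is a consequence of this fact. Symplecticity is a necessary condition on the matrix. Here we find the necessary and sufficient one. For a null geodesic of given affine length, without conjugate points and subject to the null energy condition, we determine the set of transfer matrices exactly. Besides the classical focusing inequalities there is one further restriction: the product of the parallax deficits at the two ends is bounded below by a function of the magnification, shear and rotation of the image. We give this function in explicit parametric form and identify all cases of equality. Every allowed matrix is produced by a vacuum plane wave. Once conjugate points are admitted, vacuum plane waves produce the whole symplectic group. As an application, we sharpen the known inequality between parallax and angular diameter distances by an optimal term that depends only on the axis ratio of the image. No weak field or thin lens approximation is made.
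\end{abstract}

\section{Introduction}

The response of a linear physical system is usually restricted in two ways. A variational principle imposes identities, known as reciprocity relations, and positivity of energy imposes inequalities. The description is complete when every response that obeys both is known to be produced by some system. In this work we obtain such a description for first order geometric optics on an observational screen in general relativity.

The identities are well understood. Uzun \cite{Uzun} showed that a thin ray bundle is propagated by a matrix $\T\in Sp(4,\mathbb{R})$ and derived Etherington's distance reciprocity \cite{Etherington} from the symplectic conditions. The bilocal operators of Grasso, Korzy\'nski and Serbenta \cite{Grasso} extend the transfer matrix so as to include drift effects, and Korzy\'nski and Uzun \cite{KU} worked out the relations among observables that follow from their symplecticity. For plane waves, Harte \textit{et al.} \cite{Harte} asked which memory tensors, in effect which transfer matrices, are possible, and listed the constraints due to conserved Wronskians.

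Less is known about the inequalities. Before a conjugate point, the null energy condition (NEC) bounds the area and the expansion of a light cone by their flat values \cite{SEF,Perlick}. Korzy\'nski and Serbenta \cite{KS} proved that, before a focal point, the parallax distance is at least the angular diameter distance. These are necessary conditions, and they do not involve the shear or the rotation of the image. The converse results known to us either impose no energy condition or allow caustics. They include the synthesis of first order systems from thin lenses \cite{SMS}, the synthesis of uncoupled $4\times4$ matrices from thin quadrupoles \cite{BO}, and the local control of linearized geodesic flows through the curvature \cite{LRR}.

Our aim is to determine exactly which matrices occur. In Section~\ref{s:review} we recall the transfer matrix and its observables. Section~\ref{s:main} contains the main idea and the statement of the theorem. In Section~\ref{s:action} we introduce an action for the Jacobi matrix and find its global minimizers. This gives a sum rule and the sharp inequality in Section~\ref{s:sum}. In Section~\ref{s:real} we construct a vacuum spacetime for every allowed matrix. Applications to distance measurements follow in Section~\ref{s:app}, and Section~\ref{s:end} concludes. Two technical derivations are placed in the Appendix.

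The signature is $(-,+,+,+)$ and spacetimes are smooth. By the NEC we mean $R_{kk}:=R_{\mu\nu}k^\mu k^\nu\ge0$ for null vectors $k^\mu$.

\section{First order ray bundle transfer}\label{s:review}

The material of this section is known \cite{Uzun,Perlick} and serves to fix the notation.

\subsection{ABCD matrices}

Consider a null geodesic segment with affine parameter $v\in[0,L]$, the observer $o$ being at $v=0$ and the source $s$ at $v=L$. In a Sachs basis the deviation vector obeys
\begin{equation}
\ddot\xi=\R(v)\,\xi,\qquad \R=\R\tp,\qquad \tr\R=-R_{kk}.
\end{equation}
Conversely, every smooth symmetric profile $\R$ is the optical tidal matrix along the central ray of the plane wave
\begin{equation}
ds^2=-2\,du\,dv+\mathcal{R}_{ab}(v)x^ax^b\,dv^2+\delta_{ab}\,dx^adx^b .
\end{equation}
This spacetime obeys the NEC if $\tr\R\le0$ and is vacuum if $\tr\R=0$. The transfer matrix is defined by
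\begin{equation}
\begin{bmatrix}\xi\\ \dot\xi\end{bmatrix}_v=\T(v)\begin{bmatrix}\xi\\ \dot\xi\end{bmatrix}_o,\qquad
\T=\begin{bmatrix}\A&\B\\ \mathbf{C}&\mathbf{D}\end{bmatrix}\in Sp(4,\mathbb{R}).
\end{equation}
The transfer matrix of the segment is $\T(L)$. We call the segment \textit{regular} if $\det\B(v)\neq0$ for $0<v\le L$, i.e., if no point is conjugate to $o$.

Where $\det\B\ne0$, the Jacobi matrix $\B$ and the symmetric matrices
\begin{equation}
\PP=\mathbf{D}\B^{-1},\qquad \Q=\B^{-1}\A
\end{equation}
are free coordinates on the symplectic group. They evolve by
\begin{equation}\label{riccati}
\dot\B=\PP\B,\qquad \dot\PP=\R-\PP^2,\qquad \dot\Q=-(\B\tp\B)^{-1}.
\end{equation}
They also determine the generating function, since a Jacobi field satisfies
\begin{equation}\label{index}
\int_0^L\big(|\dot\xi|^2+\xi\cdot\R\xi\big)dv=\xi_s\cdot\PP\xi_s-2\,\xi_o\cdot\B^{-1}\xi_s+\xi_o\cdot\Q\xi_o .
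\end{equation}
On a regular segment, any other field with the same end values gives a strictly larger integral. This is the index lemma \cite{BEE}.

A thin lens $\R=\K\,\delta(v-v_0)$ acts by $\Lens(\K)=\left[\begin{smallmatrix}\I&0\\ \K&\I\end{smallmatrix}\right]$. The product $\Lens(\K_s)\T\Lens(\K_o)$ has coordinates
\begin{equation}\label{endlens}
(\B,\ \PP+\K_s,\ \Q+\K_o).
\end{equation}

\subsection{Observables}

Let $\J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ and $\Z=\mathrm{diag}(1,-1)$. We identify the screen with $\mathbb{C}$, so that $\J\xi=i\xi$ and $\Z\xi=\bar\xi$. For $\det\B>0$ the polar decomposition reads
\begin{equation}\label{polar}
\B\xi=L\,e^{y+i\varphi}\big(\xi\cosh\gamma+\zeta\bar\xi\,\big),\qquad \zeta=e^{i\theta}\sinh\gamma,\quad\gamma\ge0 .
\end{equation}
Here $e^{-2y}$ is the magnification relative to flat space, $e^{2\gamma}$ is the axis ratio of the image of a circular source and $\varphi$ is the image rotation. A constant rotation of the Sachs basis shifts $\theta$ and leaves $y,\gamma,\varphi$ unchanged. The matrix fixes the \textit{principal value} $\varphi\in(-\pi,\pi]$. Along a regular segment one also has the \textit{accumulated value}, obtained by continuity from $\varphi=0$ at $o$.

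We define the \textit{parallax deficits}
\begin{equation}
r_o=1-\tfrac{L}{2}\tr\Q,\qquad r_s=1-\tfrac{L}{2}\tr\PP .
\end{equation}
The first compares the direction averaged parallax of the source with its flat value. The second does the same with the roles of $o$ and $s$ exchanged.

Let $\pm|\sigma|$ be the eigenvalues of the trace-free part of $\PP$. By (\ref{riccati}), $d=(\det\B)^{1/2}$ obeys
\begin{equation}\label{focus}
\ddot d=\big(\tfrac12\tr\R-|\sigma|^2\big)d,\qquad d(0)=0,\quad \dot d(0)=1 .
\end{equation}
Hence a regular segment obeying the NEC has $y<0$ unless $\R\equiv0$. This is the focusing theorem.

\section{The range of the transfer matrix}\label{s:main}

\subsection{Main idea}

The argument has the following steps.
\begin{itemize}
\item[(i)] We treat the curve $\B(v)$, instead of the curvature, as the unknown. Then $r_o+r_s$ is expressed through an action of this curve and an integral of $R_{kk}$.
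\item[(ii)] The rotation $\varphi$ is twice the signed area swept by $\zeta$. Minimizing the action is therefore an isoperimetric problem of the kind met in sub-Riemannian geometry \cite{Montgomery}. Its stationary curves are Jacobi matrices of homogeneous plane waves \cite{Blau}.
\item[(iii)] In the variables $(y,\ln\cosh2\gamma,\varphi)$ the action is convex. This singles out the global minimizers. The device is related to the convexity of $\int|\nabla\sqrt{\rho}\,|^2$ used in \cite{BBL}.
\item[(iv)] The map between a free particle and an oscillator \cite{Niederer} turns one inequality into a two-parameter family. The best member of the family is saturated by a vacuum wave or, in a limiting case, by a thin lens.
\item[(v)] Lenses at the two ends fill out the allowed region. Matter is then replaced by high frequency waves, as in \cite{Isaacson}, and an accessibility argument of control theory \cite{Krener} makes the construction exact.
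\end{itemize}

\subsection{Extremal waves and statement of the result}\label{s:statement}

For $x>-\pi^2$ put
\begin{equation}
s_x(t)=\frac{\sinh(\sqrt{x}\,t)}{\sqrt x},\qquad S(x)=s_x(1)=\prod_{j\ge1}\Big(1+\frac{x}{j^2\pi^2}\Big),\qquad C(x)=\cosh\sqrt x .
\end{equation}
These functions are real. The product shows that $S$ is convex and increases from $0$ to $\infty$, with $dS/dx>0$. Also $dC/dx=S/2$.

A \textit{homogeneous wave} is a profile
\begin{equation}\label{hom}
\R(t)=\kappa\I+w\,e^{2\nu t\J}\Z,\qquad 0\le t\le1,
\end{equation}
with constants $\kappa$, $\nu$ and $w\ge0$. A prime will denote $d/dt$. The substitution $\B=e^{\nu t\J}\mathbf{X}$ gives $\mathbf{X}''+2\nu\J\mathbf{X}'=(\kappa+\nu^2+w\Z)\mathbf{X}$. Since $\J$ and $\Z$ anticommute, the Jacobi matrix is
\begin{equation}\label{Bhom}
\B\xi=e^{i\nu t}\big(z\xi+wf\bar\xi\,\big),\qquad z=f''-(\kappa+\nu^2)f-2i\nu f',
\end{equation}
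where $f$ is the elementary function defined by
\begin{equation}
f''''-2(\kappa-\nu^2)f''+\big[(\kappa+\nu^2)^2-w^2\big]f=0,
\end{equation}
with $f(0)=f'(0)=f''(0)=0$ and $f'''(0)=1$. Its determinant is $\Delta=|z|^2-w^2f^2$.

We call $(\kappa,w,\nu)$ \textit{admissible} if $w>0$, $f>0$ on $(0,1)$ and $\Delta>0$ on $(0,1]$. Sturm comparison in (\ref{focus}) then gives $\kappa>-\pi^2$. An \textit{extremal wave} of length $L$ is a vacuum profile
\begin{equation}\label{extremal}
\R(v)=\frac{w}{\beta(v)^2}\,e^{(2\nu t(v)+\alpha_0)\J}\Z,\qquad t(v)=\int_0^v\frac{d\tilde v}{\beta(\tilde v)},
\end{equation}
\begin{equation}\label{beta}
\beta(v)=\frac{\lambda^2(L-v)^2+2C(\kappa)\,v(L-v)+\lambda^{-2}v^2}{L\,S(\kappa)},
\end{equation}
in which the triple is admissible, $\lambda>0$ and $\alpha_0\in\mathbb{R}$.

Next we define a function $F(y,\gamma,\varphi)$ for $y<0$. In the \textit{lens region}, given by $\varphi=0$ and $e^y\cosh\gamma\le1$, it is equal to
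\begin{equation}\label{F0}
F_0=e^{-y}\cosh\gamma-1 .
\end{equation}
Elsewhere it is given parametrically, in terms of admissible triples, by
\begin{equation}\label{param}
e^{y}=\frac{\sqrt{\Delta(1)}}{S(\kappa)},\qquad \tanh\gamma=\frac{wf(1)}{|z(1)|},\qquad \varphi=\nu+\arg z(1),
\end{equation}
\begin{equation}\label{Fparam}
F=C(\kappa)-S(\kappa)\,\frac{\Delta'(1)}{2\Delta(1)},
\end{equation}
with $\arg z$ continued from $0$ at $t=0^+$. We will show that (\ref{param}) has an admissible solution at every point outside the lens region, and that all such solutions give the same $F$.

\medskip
\noindent\textbf{Theorem.} \textit{Let $L>0$ and $\T\in Sp(4,\mathbb{R})$.}
\begin{itemize}
\item[(a)] \textit{$\T$ is the transfer matrix of a regular segment of length $L$ in a spacetime obeying the NEC if and only if one of the following holds. Either $\det\B>0$ and, with the principal value of $\varphi$,}
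\begin{equation}\label{main}
y<0,\qquad r_o>0,\qquad r_s>0,\qquad \sqrt{r_or_s}>F(y,\gamma,\varphi),
\end{equation}
\textit{or $\T$ is the transfer matrix of flat space or of an extremal wave of length $L$.}
\item[(b)] \textit{Every such $\T$ is the transfer matrix of a regular segment of length $L$ in a vacuum plane wave.}
\item[(c)] \textit{If conjugate points are allowed, every $\T\in Sp(4,\mathbb{R})$ is the transfer matrix of a vacuum plane wave whose profile is supported in $(0,L)$.}
\end{itemize}

\section{An action for the Jacobi matrix}\label{s:action}

\subsection{The action and the transfer matrix}

In this section the interval is $0\le t\le1$ and no energy condition is assumed. For a regular profile, decompose $\B(t)$ as in (\ref{polar}), with $t$ in place of $L$. Direct differentiation gives
\begin{equation}
\PP\xi=\Big(\frac1t+y'+i\big[\varphi'-\mathrm{Im}(\bar\zeta\zeta')\big]\Big)\xi+\sigma\bar\xi,\qquad
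\sigma=e^{2i\varphi}\big[\zeta'\cosh\gamma-\zeta(\cosh\gamma)'\big].
\end{equation}
Thus $\PP$ is symmetric exactly when
\begin{equation}\label{area}
\varphi'=\mathrm{Im}(\bar\zeta\zeta')=\theta'\sinh^2\gamma ,
\end{equation}
and then
\begin{equation}\label{sigma}
|\sigma|^2=\gamma'^2+\varphi'^2\coth^2\gamma,\qquad \frac{|\sigma|}{\cosh\gamma}\le|\zeta'|\le|\sigma|\cosh\gamma .
\end{equation}
We introduce the action
\begin{equation}\label{action}
\mathcal{A}=\int_0^1\mathcal{L}\,dt,\qquad \mathcal{L}=2y'^2+2|\sigma|^2+\frac{2e^{-2y}\cosh2\gamma-2+4y}{t^2}.
\end{equation}
Each of the three terms is nonnegative, and
\begin{equation}\label{total}
\tr\PP^2+\tr(\B\tp\B)^{-1}=\mathcal{L}+\big[4(y-1)/t\big]' .
\end{equation}
By (\ref{riccati}), the function $\tr(\PP+\Q)+4(y-1)/t$ has derivative $\tr\R-\mathcal{L}$. It vanishes as $t\to0$, because $\PP$ and $\Q$ are $\I/t+O(t)$ and $y=O(t^2)$. Therefore, at $t=1$,
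\begin{equation}\label{identity}
\tr(\PP+\Q)=4-4y-\mathcal{A}+\int_0^1\tr\R\,dt .
\end{equation}

By a \textit{path} we mean any pair $(y,\zeta)$ in the Sobolev space $H^1[0,1]$ that vanishes at $t=0$, with $\varphi$ defined by (\ref{area}) and $\varphi(0)=0$. Almost everywhere on the set $\zeta=0$ one has $\zeta'=\gamma'=\varphi'=\sigma=0$, and we read $\varphi'\coth\gamma$ as zero there. Let $V(y,\gamma,\varphi)$ be the infimum of $\mathcal{A}$ over paths with the indicated values at $t=1$. Complex conjugation shows that $V$ is even in $\varphi$. Replacing $\zeta$ by $|\zeta|$ and using $\coth\gamma\ge1$ in (\ref{sigma}) gives
\begin{equation}\label{Vphi}
V(y,\gamma,\varphi)\ge V(y,\gamma,0)+2\varphi^2 .
\end{equation}

\subsection{Minimizers are homogeneous waves}\label{s:EL}

The infimum is finite, since a circle in the $\zeta$ plane followed by a radial segment reaches any end values. It is also attained. Along a minimizing sequence $y'$ and $\gamma'$ are bounded in $L^2$, so $(y,\zeta)$ is bounded in $H^1$ by (\ref{sigma}). A subsequence converges weakly in $H^1$ and uniformly. The integral of (\ref{area}) passes to the limit, and $\mathcal{A}$ is lower semicontinuous because $\mathcal{L}$ is nonnegative and convex in the velocities.

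Consider a variation of $(y,\zeta)$ supported inside $(0,1)$, and write $\delta\B=(\mathbf{e}+\alpha\J)\B$ with $\mathbf{e}$ symmetric. Since $(y,\zeta)$ are coordinates for $\B\tp\B$ and $\delta(\B\tp\B)=2\B\tp\mathbf{e}\B$, the compactly supported matrix $\mathbf{e}$ is arbitrary. The antisymmetric and symmetric parts of $\delta\PP$ give
\begin{equation}
\alpha'\J+[\mathbf{e},\PP]=0,\qquad \delta\PP=\mathbf{e}'+\alpha[\J,\PP].
\end{equation}
Put $\Gam=(\B\B\tp)^{-1}$. From (\ref{total}) and $\delta\varphi(1)=\alpha(1)$ we obtain
\begin{equation}
\delta\mathcal{A}=2\int_0^1\tr(\mathbf{e}'\PP-\mathbf{e}\Gam)\,dt,\qquad
\delta\varphi(1)=-\frac12\int_0^1\tr\big(\mathbf{e}[\J,\PP]\big)dt .
\end{equation}
Hence $\mathcal{A}-4\nu\varphi(1)$ is stationary if and only if
\begin{equation}\label{EL}
\PP'=\nu[\J,\PP]-\Gam .
\end{equation}
By the multiplier rule, a minimizer obeys (\ref{EL}) for some constant $\nu$, unless $\delta\varphi(1)$ vanishes for all $\mathbf{e}$. In that case $\sigma\equiv0$ and $\zeta\equiv0$, and varying $y$ alone gives (\ref{EL}) again. The equation holds weakly at first, and it then shows that the minimizer is smooth on $(0,1]$.

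Define $\R=\PP'+\PP^2$. Using (\ref{EL}) and $\Gam'=-\PP\Gam-\Gam\PP$ we find
\begin{equation}
\R'=\nu[\J,\PP']+\nu[\J,\PP^2]=\nu[\J,\R].
\end{equation}
So $\R$ has the form (\ref{hom}), up to a constant rotation of the basis. In particular it is analytic up to $t=0$. As $\B''=\R\B$ and $\B/t\to\I$, the minimizer is the Jacobi matrix (\ref{Bhom}).

If $\gamma(1)=\varphi(1)=0$, a minimizer has $\zeta\equiv0$, since deleting a nonzero $\zeta$ lowers the action. Then $w=0$ and $S(\kappa)=e^{y(1)}$. For all other end values $w>0$, and the triple is admissible. Indeed, suppose $f(t_0)=0$ with $0<t_0<1$. Then $\zeta(t_0)=0$, and reversing the sign of $\zeta$ on $[0,t_0]$ gives a second minimizer. Both are analytic on $(0,1]$ and they agree on $[t_0,1]$. This forces $\zeta\equiv0$, a contradiction.

Conversely, every regular homogeneous wave obeys (\ref{EL}). To see this, note that
\begin{equation}
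(\B')\tp\B'-\B\tp\R\B+\nu\big[\B\tp\J\B'-(\B')\tp\J\B\big]
\end{equation}
has zero derivative and equals $\I$ at $t=0$. Multiplication by $(\B\tp)^{-1}$ on the left and $\B^{-1}$ on the right gives (\ref{EL}). Its trace says that $\tr\PP'=\tr\Q'$, so that $\tr\PP=\tr\Q$. For a minimizer, (\ref{identity}) therefore becomes
\begin{equation}\label{Vvalue}
4-4y-V=2\tr\PP(1)-2\kappa .
\end{equation}

\subsection{Convexity}\label{s:convex}

With $\rho=\ln\cosh2\gamma\ge0$ the Lagrangian takes the form
\begin{equation}\label{convexL}
\mathcal{L}=2y'^2+\frac{\rho'^2}{2(1-e^{-2\rho})}+\frac{2\varphi'^2}{\tanh(\rho/2)}+\frac{2e^{\rho-2y}-2+4y}{t^2}.
\end{equation}
The function $p^2/h$ is jointly convex and nonincreasing in $h$, with the convention $0/0=0$. Both $1-e^{-2\rho}$ and $\tanh(\rho/2)$ are concave for $\rho\ge0$. Hence $\mathcal{L}$ is jointly convex in $q=(y,\rho,\varphi)$ and $q'$. This has three consequences.

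\textit{(i) Every admissible wave is a minimizer for its own end values.} Let $q_*$ be such a wave. On $(0,1)$ it has $\gamma>0$, and it makes $\mathcal{A}-4\nu\varphi(1)$ stationary in the variables $(y,\gamma,\theta)$. The $\theta$ equation says that $(\theta'\cosh^2\gamma-\nu)\sinh^2\gamma$ is constant. The constant is zero, because $\gamma\to0$ and $\sigma$ stays bounded as $t\to0$. Thus $\partial\mathcal{L}/\partial\varphi'=4\varphi'\coth^2\gamma=4\nu$. The $\gamma$ derivative of $\mathcal{L}-4\nu\varphi'$ is then the same at fixed $\theta'$ as at fixed $\varphi'$. So $q_*$ solves the Euler--Lagrange equations of (\ref{convexL}), with momenta
\begin{equation}
p_*=\big(4y_*',\ 2\gamma_*'\coth2\gamma_*,\ 4\nu\big).
\end{equation}
For any path $q$ with the same end values, convexity gives, almost everywhere,
\begin{equation}
\mathcal{L}(q,q')-\mathcal{L}(q_*,q_*')\ge\big[p_*\cdot(q-q_*)\big]' .
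\end{equation}
We integrate over $[\epsilon,1-\epsilon]$ and let $\epsilon\to0$. Only the $\rho$ component of the boundary terms needs attention, and only at an end where $\gamma_*=0$. The zero of $\gamma_*$ has finite order, so the momentum is $O(1/\epsilon)$. For $H^1$ paths vanishing at that end, $\rho=O(|\zeta|^2)=o(\epsilon)$ by the Cauchy--Schwarz inequality. The boundary terms vanish and $\mathcal{A}[q]\ge\mathcal{A}[q_*]$.

\textit{(ii) $V$ is convex in $(y,\rho,\varphi)$.} It suffices to check that a convex combination of two paths $q$ comes from a path. On each component of the set $\rho>0$ define $\theta$ by (\ref{area}), and put $\zeta=0$ elsewhere. Then $\zeta$ is continuous, and it lies in $H^1$ by (\ref{sigma}). Where $\rho=0$ both original paths have $\rho=0$, so (\ref{area}) holds almost everywhere there too.

Being even and convex in $\varphi$, the function $V$ is nondecreasing in $|\varphi|$. It is also upper semicontinuous, as is any finite convex function on a closed half-space \cite[Theorem 10.2]{Rock}.

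\textit{(iii) $V$ is differentiable in $y$.} Add $\epsilon\chi(t)$ to the $y$ component of a minimizer, where $\chi$ is smooth, vanishes near $0$ and has $\chi(1)=1$. This gives $V(y+\epsilon)\le V(y)+4y'(1)\epsilon+O(\epsilon^2)$ for both signs of $\epsilon$. Together with convexity it implies
\begin{equation}\label{Vy}
\partial V/\partial y=4y'(1)=2\tr\PP(1)-4 .
\end{equation}

For $\varphi=0$ the minimizer is diagonal. It has $\nu=0$ and
\begin{equation}\label{diag}
\B(t)=\mathrm{diag}\big(s_{x_+}(t),s_{x_-}(t)\big),\qquad x_\pm=\kappa\pm w,\qquad S(x_\pm)=e^{y\pm\gamma}.
\end{equation}
For $\gamma>0$ this wave is admissible, because $2wf=s_{x_+}-s_{x_-}>0$.

\section{Sum rule and the sharp inequality}\label{s:sum}

\subsection{The sum rule}

We return to a regular segment of length $L$. In this section $\varphi$ is the accumulated rotation unless stated otherwise. Choose $x>-\pi^2$ and $\lambda>0$, write $S=S(x)$ and $C=C(x)$, and set
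\begin{equation}\label{map}
n(t)=\frac{\lambda s_x(t)+\lambda^{-1}s_x(1-t)}{S},\qquad v(t)=\frac{L\lambda\,s_x(t)}{S\,n(t)},\qquad \tilde\xi(t)=n(t)\,\xi(v(t)).
\end{equation}
Then $n''=xn$ and $v'=L/(Sn^2)$, and $v$ maps $[0,1]$ onto $[0,L]$. It follows that $\tilde\xi''=\tilde\R\tilde\xi$ with
\begin{equation}\label{Rtilde}
\tilde\R=x\I+v'^2\,\R,\qquad \tilde\B(t)=\frac{S\,n(t)}{L\lambda}\,\B(v(t)).
\end{equation}
The new profile is regular and has end values $(y+\ln S,\gamma,\varphi)$. Evaluating $\tilde\xi'$ at the two ends gives
\begin{equation}
S\,\tilde\PP=C\,\I-\lambda^{-2}(\I-L\PP),\qquad S\,\tilde\Q=C\,\I-\lambda^{2}(\I-L\Q).
\end{equation}
Substitution into (\ref{identity}) yields the sum rule
\begin{equation}\label{sumrule}
\frac{\lambda^2r_o+\lambda^{-2}r_s}{2}=G(x)+\frac S4\Big[\tilde{\mathcal{A}}-V(y+\ln S,\gamma,\varphi)\Big]+\frac S4\int_0^1v'^2R_{kk}\,dt,
\end{equation}
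where $\tilde{\mathcal{A}}$ is the action of $\tilde\B$ and
\begin{equation}\label{G}
G(x)=C-S\Big[1+\frac x2-y-\ln S-\frac14V(y+\ln S,\gamma,\varphi)\Big].
\end{equation}
Under the NEC the last two terms of (\ref{sumrule}) are nonnegative. As $\lambda$ and $x$ are arbitrary,
\begin{equation}\label{weak}
r_o\ge0,\qquad r_s\ge0,\qquad \sqrt{r_or_s}\ge\sup_{x>-\pi^2}G(x).
\end{equation}

The identity $s_x(t)^2+s_x(1-t)^2+2Cs_x(t)s_x(1-t)=S^2$ shows that $v'=\beta(v)$ when $x=\kappa$. By (\ref{Rtilde}), the extremal waves are thus precisely the preimages of the admissible waves, in any constant basis, under (\ref{map}) with $x=\kappa$. They are regular, and their values of $y,\gamma,\varphi$ are given by (\ref{param}). For them the last two terms of (\ref{sumrule}) vanish, by Section~\ref{s:convex}(i), and $\tr\tilde\PP=\tr\tilde\Q$. Hence
\begin{equation}\label{rext}
r_o=\lambda^{-2}G(\kappa),\qquad r_s=\lambda^{2}G(\kappa).
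\end{equation}
Comparison with (\ref{weak}) shows that $G(\kappa)=\sup G$ for every admissible solution of (\ref{param}).

\subsection{Evaluation of the supremum}

We now prove that $\sup G=F$ for $y<0$. Let $\kappa(x)$ and $\tilde\PP$ belong to a minimizer with end values $(y+\ln S(x),\gamma,\varphi)$. Equations (\ref{Vvalue}), (\ref{Vy}) and (\ref{G}) give
\begin{equation}\label{Gprime}
G=C-\frac S2\Big[\tr\tilde\PP(1)+x-\kappa(x)\Big],\qquad \frac{dG}{dx}=\frac12\frac{dS}{dx}\big[\kappa(x)-x\big].
\end{equation}
Write $G_0$ for $G$ at $\varphi=0$. By (\ref{diag}), with $S(x_\pm)=e^{y\pm\gamma}S(x)$ and $\kappa=(x_++x_-)/2$,
\begin{equation}\label{G0}
G_0=C(x)-\frac12\sum_\pm e^{-y\mp\gamma}C(x_\pm)+\frac S2(\kappa-x).
\end{equation}
Let $h=x+\pi^2\to0$. Then $S=h/(2\pi^2)+O(h^2)$, so that
\begin{equation}\label{small}
\kappa-x=(e^y\cosh\gamma-1)h+O(h^2),\qquad G_0=F_0+O(h^2).
\end{equation}
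The limit of $G_0$ comes from (\ref{G0}) and the error term from (\ref{Gprime}). By (\ref{Vphi}) we also have $G\ge G_0+S\varphi^2/2$. In the Appendix we derive
\begin{equation}\label{limits}
\lim_{x\to-\pi^2}G=F_0,\qquad\lim_{x\to\infty}G=-\infty,
\end{equation}
locally uniformly in $(y,\gamma,\varphi)$. In particular $\sup G\ge F_0>0$.

In the lens region, convexity of $S$ gives $S(\kappa)\le e^y\cosh\gamma\,S(x)\le S(x)$. So $\kappa\le x$, the function $G$ is nonincreasing, and $\sup G=F_0$.

Outside the lens region $G>F_0$ for small $h$. For $\varphi=0$ this follows from (\ref{Gprime}) and (\ref{small}). For $\varphi\neq0$ it follows from $G\ge F_0+S\varphi^2/2+O(h^2)$. By (\ref{limits}), $G$ attains its maximum at some $x_*$, and there $\kappa(x_*)=x_*$. The corresponding minimizer is admissible, since $(\gamma,\varphi)\ne(0,0)$. It is therefore a solution of (\ref{param}). For any admissible solution $\tr\tilde\PP=\Delta'/\Delta$, so (\ref{Gprime}) identifies $G(\kappa)=\sup G$ with (\ref{Fparam}).

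Thus $F$ is well defined and equals $\sup G$. It inherits from $V$ the property of being even in $\varphi$ and nondecreasing in $|\varphi|$. It is upper semicontinuous, because $V$ is and because the limits (\ref{limits}) are locally uniform.

\subsection{Cases of equality}

Consider a regular segment that obeys the NEC and has $\R\not\equiv0$. We know that $y<0$ and $\sqrt{r_or_s}\ge F>0$, so both deficits are positive.

Suppose that equality holds outside the lens region. Take $x=x_*$ and $\lambda^4=r_s/r_o$ in (\ref{sumrule}). Then $R_{kk}\equiv0$ and $\tilde\B$ is a minimizer. By Section~\ref{s:EL} and (\ref{Rtilde}), $\tilde\R$ is an admissible wave with $\kappa=x_*$. So $\R$ is an extremal wave.

In the lens region equality is impossible. Apply the index lemma to the two fields $(v-v_0)e_a$, where $e_a$ is the screen basis and $0<v_0<L$. They are not both Jacobi fields, since $\R\not\equiv0$. Summing (\ref{index}) over $a$ and using $\tr\R\le0$ gives
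\begin{equation}
2L>(L-v_0)^2\tr\PP+2v_0(L-v_0)\tr\B^{-1}+v_0^2\tr\Q .
\end{equation}
For $\varphi=0$ we have $L\tr\B^{-1}=2(1+F_0)$, so this reads
\begin{equation}
v_0^2\,r_o+(L-v_0)^2r_s>2v_0(L-v_0)F_0 .
\end{equation}
The choice $v_0/(L-v_0)=\sqrt{r_s/r_o}$ gives $\sqrt{r_or_s}>F_0$.

Finally, passing from the accumulated to the principal value of $\varphi$ cannot increase $F$. This proves the necessity in part (a) of the theorem.

\section{Realization by vacuum plane waves}\label{s:real}

\subsection{Regular segments}

Flat space and the extremal waves are regular and vacuum. To finish parts (a) and (b) we must realize, in vacuum, any $\T$ that obeys (\ref{main}). The pairs $(\T,L)$ obeying (\ref{main}) form an open set $\mathcal{O}$, since $F$ is upper semicontinuous.

\textit{Step 1: Thin lenses.} Put $\lambda^4=r_s/r_o$. We first find a regular profile with the same $\B$ as $\T$ and with deficits $\lambda^{-2}F$ and $\lambda^2F$. Outside the lens region an extremal wave does this, by (\ref{rext}), once $\alpha_0$ is chosen to match $\theta$.

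In the lens region $\B$ is symmetric and positive with $\tr\B\le2L$. We then use one thin lens, with
\begin{equation}
\frac{v_0}{L-v_0}=\lambda^2,\qquad \K=\frac{\B-L\I}{v_0(L-v_0)},\qquad\tr\K\le0 .
\end{equation}
It has the required $\B$, together with $\A=\I+(L-v_0)\K$ and $\mathbf{D}=\I+v_0\K$. These give the deficits $\lambda^{-2}F_0$ and $\lambda^2F_0$. It is regular because behind the lens $\B(v)$ interpolates linearly between positive matrices.

In both cases (\ref{main}) gives $\lambda^{-2}F<r_o$ and $\lambda^2F<r_s$. By (\ref{endlens}), adding two lenses of negative trace at the ends produces exactly $\T$. They do not change $\B(v)$.

\textit{Step 2: Smoothing.} Cut off the wave near the ends, and replace each delta function by the square of a narrow smooth bump inside $(0,L)$. This gives profiles
\begin{equation}\label{smooth}
\R=\W-m^2\I,\qquad\tr\W=0,
\end{equation}
with $\W$ and $m$ smooth and compactly supported in $(0,L)$. As the widths shrink, the transfer matrix tends to $\T$ and $\B(v)$ converges uniformly. Since $\int\|\R\|dv$ stays bounded, $\B(v)=v[\I+O(v)]$ uniformly. The profiles are therefore eventually regular.

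\textit{Step 3: Removing the matter.} Fix a profile (\ref{smooth}) and let
\begin{equation}
\mathbf{\Sigma}_N=m(v)\,e^{Nv\J}\Z,\qquad \R_N=\W+\dot{\mathbf{\Sigma}}_N .
\end{equation}
The matrix $\mathbf{\Sigma}_N$ is symmetric and trace-free, with square $m^2\I$. So $\R_N$ is a vacuum profile. In terms of $p=\dot\xi-\mathbf{\Sigma}_N\xi$ its Jacobi equation is
\begin{equation}
\dot\xi=p+\mathbf{\Sigma}_N\xi,\qquad \dot p=(\W-m^2\I)\xi-\mathbf{\Sigma}_Np .
\end{equation}
The coefficients are bounded uniformly in $N$, and $\int_0^v\mathbf{\Sigma}_N=O(1/N)$. Integration by parts and Gronwall's inequality show that $(\xi,p)$ converges uniformly to the solution for (\ref{smooth}). Near both ends $p=\dot\xi$, and $\B=v\I$ on a fixed neighbourhood of $v=0$. Hence the transfer matrices converge, and regularity holds for large $N$. We conclude that, for each $L$, regular vacuum profiles supported in $(0,L)$ realize a dense subset of the matrices obeying (\ref{main}).

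\textit{Step 4: Exact matching.} We show in the Appendix that, for every $\epsilon>0$, arbitrarily small vacuum profiles supported in $(0,\epsilon)$ realize a nonempty open set $\mathcal{N}\subset Sp(4,\mathbb{R})$. Their transfer matrices $\mathbf{E}(v)$ stay close to the identity on $[0,\epsilon]$. For small $\epsilon$, the pair $(\mathbf{E}^{-1}\T,L-\epsilon)$ thus lies in $\mathcal{O}$ for every $\mathbf{E}\in\mathcal{N}$.

By Step 3, one of the matrices $\mathbf{E}^{-1}\T$ is realized by a regular vacuum profile of length $L-\epsilon$. We append the profile that realizes $\mathbf{E}$. The result is smooth and has transfer matrix exactly $\T$. On the appended piece $\T(v)$ stays close to $\T$, so $\det\B(v)>0$ there. This completes the proof of (a) and (b).

\subsection{Segments with conjugate points}

If regularity is not required, Steps 2 and 3 approximate any piecewise constant profile with $\tr\R\le0$, and any thin lens with $\tr\K\le0$, by vacuum profiles. For $c>0$, the profile $\R=-N^2\I$ on an interval of length $(2\pi-c/N)/N$ has transfer matrix
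\begin{equation}
\begin{bmatrix}\cos(c/N)\,\I&-N^{-1}\sin(c/N)\,\I\\ N\sin(c/N)\,\I&\cos(c/N)\,\I\end{bmatrix}\longrightarrow\Lens(c\I)\qquad(N\to\infty).
\end{equation}
Its length tends to zero, so thin lenses of either sign of the trace can be approximated.

Place lenses at $0$, $L/3$, $2L/3$ and $L$. The two inner lenses $\K_1,\K_2$ give
\begin{equation}
\B=\tfrac L3(\mathbf{M}_2\mathbf{M}_1-\I),\qquad \mathbf{M}_j=2\I+\tfrac L3\K_j .
\end{equation}
Every real square matrix is a product of two real symmetric matrices \cite{Bosch}, so $\B$ is arbitrary. The outer lenses make $\PP$ and $\Q$ arbitrary. Matrices with $\det\B\neq0$ are dense in $Sp(4,\mathbb{R})$, so vacuum profiles of any given length realize a dense set. Step 4 then proves (c).

\section{Applications}\label{s:app}

\subsection{Parallax and angular diameter distances}

The affine length is not directly observable, so it is useful to eliminate it. With $\omega_o$ the observed frequency, the angular diameter distance is $D_A=\omega_o(\det\B)^{1/2}$ and the direction averaged parallax distance is $D_P=2\omega_o/\tr\Q$. We define
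\begin{equation}
\delta_o=1-\frac{D_A}{D_P}=1-\tfrac12\sqrt{\det\B}\,\tr\Q,\qquad \delta_s=1-\tfrac12\sqrt{\det\B}\,\tr\PP=1-\dot d(L).
\end{equation}
Neither quantity depends on the motion of $o$ and $s$ or on the normalization of $v$.

\medskip
\noindent\textbf{Corollary.} \textit{Consider a regular segment obeying the NEC, and define $a\in[0,\pi)$ by $\sinh a/\sin a=e^{2\gamma}$. Then $\delta_o,\delta_s\ge0$ and}
\begin{equation}\label{shearbound}
\sqrt{\delta_o\delta_s}\ \ge\ 1-\tfrac12\sqrt{\sinh a\,\sin a}\,\big(\coth a+\cot a\big)=\gamma^2+O(\gamma^4).
\end{equation}
\textit{This bound is optimal for every $\gamma$. Moreover, for the principal value of $\varphi$,}
\begin{equation}\label{rotbound}
\sqrt{\delta_o\delta_s}\ \ge\ 1-\cos\sqrt{\pi|\varphi|}.
\end{equation}

To prove this, note that $\delta_o=(1-e^y)+e^yr_o$, and likewise for $\delta_s$, with all terms nonnegative. The Cauchy--Schwarz inequality and (\ref{weak}) at $x=0$ give
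\begin{equation}
\sqrt{\delta_o\delta_s}\ge1-e^y+e^y\sqrt{r_or_s}\ge1-H,\qquad H=e^y\big[1-y-\tfrac14V(y,\gamma,\varphi)\big].
\end{equation}

For (\ref{shearbound}) we may put $\varphi=0$, by (\ref{Vphi}). Equations (\ref{Vvalue}) and (\ref{Vy}) then give $\partial H/\partial y=-\kappa e^y/2$. By (\ref{diag}), $\kappa$ increases with $y$ from $-\pi^2$ to $\infty$. So $H$ is largest at $\kappa=0$, where $x_\pm=\pm a^2$ and $H=\frac12e^y\tr\PP(1)$. This is (\ref{shearbound}). Equality holds for the constant vacuum profile $\R=(a/L)^2\Z$.

For (\ref{rotbound}) we use $\tanh\gamma\le\gamma$ and Wirtinger's inequality $\|\gamma\|\le(2/\pi)\|\gamma'\|$ in $L^2[0,1]$, valid for $\gamma(0)=0$. Along any path they give
\begin{equation}
|\varphi(1)|\le\|\gamma\|\,\|\varphi'\coth\gamma\|\le\frac1\pi\int_0^1|\sigma|^2dt .
\end{equation}
Hence $V(y,\gamma,\varphi)\ge V(y,0,0)+2\pi|\varphi|$, and we may take the principal value on the right. With $S(\kappa)=e^y$ this means
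\begin{equation}
H\le C(\kappa)-\tfrac12S(\kappa)\big(\kappa+\pi|\varphi|\big).
\end{equation}
On $\kappa\ge-\pi^2$ the right hand side is largest at $\kappa=-\pi|\varphi|$, which gives (\ref{rotbound}). We do not claim that (\ref{rotbound}) is optimal. The optimal dependence on $\varphi$ is contained in $F$.

The inequality of \cite{KS} states that the distance slip $\mu=1-\det\A$ is nonnegative before the first focal point. In that range $\Q$ is positive definite, so $\delta_o<1$ and $\det\A=\det\B\det\Q\le(1-\delta_o)^2$. Thus $\mu\ge\delta_o\ge0$, and (\ref{shearbound}) is a quantitative form of their result. Both ends are needed in it. By the theorem, $\delta_o$ alone can be arbitrarily small for any $\gamma$ and $\varphi$: one takes $y$ and $r_o$ close to zero and $r_s$ large.

\subsection{Matter along the line of sight, and memory}

At first order in the curvature, the distance slip measures the matter along the line of sight \cite{Grasso}. Part (b) shows that such an inference needs an assumption on the Weyl curvature. Even exact knowledge of $\T$ and $L$, together with the absence of conjugate points, cannot distinguish matter obeying the NEC from vacuum. The vacuum profile that imitates the matter may, however, oscillate rapidly.

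The memory tensors of a sandwich wave \cite{Harte} are the blocks of its transfer matrix with the free propagation removed. Part (c) therefore settles which of them are possible for exact vacuum waves: the symplectic conditions are the only restriction. Parts (a) and (b) give the answer when conjugate points are excluded between two given wavefronts.

\section{Summary and conclusion}\label{s:end}

The transfer matrix of a thin ray bundle was known to lie in $Sp(4,\mathbb{R})$ \cite{Uzun}. We have determined which elements of the group occur.
\begin{itemize}
\item[(i)] Before a conjugate point, the NEC allows exactly the open region (\ref{main}), together with the matrices of flat space and of the waves (\ref{extremal}). No further general restriction on $\T$ and $L$ exists.
\item[(ii)] Vacuum plane waves produce all of these matrices. Beyond conjugate points they produce the whole group.
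\item[(iii)] A sheared or rotated image forces a definite mismatch between parallax and angular diameter distances, shared between the two ends of the ray. For the shear, the least mismatch is given by (\ref{shearbound}).
\end{itemize}
These results concern the screen matrix between two fixed points of one ray. We have not treated the $8\times8$ operator of \cite{Grasso,KU}, which also describes drift effects, or stronger energy conditions combined with bounds on the Weyl tensor.

\appendix
\section*{Appendix: Derivation of (\ref{limits}) and of the open set $\mathcal{N}$}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{The limit $x\to-\pi^2$}

Take the diagonal minimizer with end values $(y+\ln S,\gamma,0)$. Keep its $(y,\zeta)$ on $[\frac12,1]$ and replace the first half as follows. On $[0,\frac14]$ put $y(t)=0$ and let $\zeta$ run at constant speed around a circle through the origin with $\oint\mathrm{Im}(\bar\zeta\,d\zeta)=\varphi$. On $[\frac14,\frac12]$ interpolate $(y,\zeta)$ linearly to the values of the minimizer at $t=\frac12$. These values stay bounded, because $s_{x_\pm}(\frac12)\to1/\pi$. Since $\mathcal{L}\ge0$,
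\begin{equation}
V(y+\ln S,\gamma,\varphi)\le V(y+\ln S,\gamma,0)+O(1).
\end{equation}
Hence $G_0\le G\le G_0+O(S)$, and (\ref{small}) gives $G\to F_0$.

\subsection{The limit $x\to\infty$}

Define $\bar x$ by $S(\bar x)=e^yS(x)$, so that $\sqrt{\bar x}-\sqrt x\to y$. Use the path with $y(t)=\ln[s_{\bar x}(t)/t]$ and a fixed $\zeta(t)$, made of a circle and a radial segment, that has the required $\gamma$ and $\varphi$. For $\bar x\ge0$ we have $y(t)\ge0$. The action therefore exceeds $V(y+\ln S,0,0)$ by at most
\begin{equation}
M=\int_0^1\Big[2|\sigma|^2+\frac{2(\cosh2\gamma-1)}{t^2}\Big]dt,
\end{equation}
which does not depend on $x$. From (\ref{G}) and (\ref{G0}),
\begin{equation}
\frac GS\le\sqrt x\coth\sqrt x-\sqrt{\bar x}\coth\sqrt{\bar x}+\frac{\bar x-x}{2}+\frac M4=y\sqrt x+o(\sqrt x).
\end{equation}
For $y<0$ this gives $G\to-\infty$. The estimates in both limits are uniform on compact sets of $(y,\gamma,\varphi)$ with $y<0$.

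\subsection{The open set $\mathcal{N}$}

Let $\W\not\equiv0$ be any smooth vacuum profile supported in $(0,\epsilon)$. Write $\boldsymbol\eta(v)=[\A(v)\ \ \B(v)]$ and $\mathbf{\Omega}=\left[\begin{smallmatrix}0&\I\\-\I&0\end{smallmatrix}\right]$. A compactly supported trace-free variation changes the transfer matrix by
\begin{equation}
\T\tp\mathbf{\Omega}\,\delta\T=\int_0^\epsilon\boldsymbol\eta\tp\,\delta\W\,\boldsymbol\eta\,dv .
\end{equation}
We claim that these integrals span the symmetric $4\times4$ matrices. Let a symmetric matrix $\mathbf{N}$ be orthogonal to all of them. Then $\boldsymbol\eta\mathbf{N}\boldsymbol\eta\tp=b(v)\I$ for some function $b$, and we can write
\begin{equation}
\T(v)\mathbf{N}\T(v)\tp=\begin{bmatrix}b\I&\mathbf{a}\tp\\ \mathbf{a}&\mathbf{c}\end{bmatrix}.
\end{equation}
The Jacobi equation gives
\begin{equation}
\dot b\,\I=\mathbf{a}+\mathbf{a}\tp,\qquad \dot{\mathbf{a}}=b\W+\mathbf{c},\qquad \dot{\mathbf{c}}=\W\mathbf{a}\tp+\mathbf{a}\W .
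\end{equation}
The first two equations imply $\mathbf{a}=\frac12\dot b\,\I+\ell\J$ with $\ell$ constant, and $\mathbf{c}=\frac12\ddot b\,\I-b\W$. The trace of the third shows that $b$ is a polynomial of degree at most two. Its trace-free part gives
\begin{equation}
\frac{d}{dv}(b^2\W)=-\ell\,b\,[\J,\W].
\end{equation}
So $\tr[(b^2\W)^2]$ is constant, and it vanishes near the ends. Thus $b=0$ on an interval where $\W\ne0$, and hence everywhere. Then $\mathbf{c}=0$ and $\ell[\J,\W]=0$, so $\ell=0$ and $\mathbf{N}=0$. This proves the claim.

Now choose ten variations with linearly independent images. By the inverse function theorem, the corresponding profiles near $\W$ realize an open subset of $Sp(4,\mathbb{R})$. Since $\W$ can be arbitrarily small, this is the set $\mathcal{N}$ used in Step 4.

\end{document}
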